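\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On Mutually Unbiased Bases and Linking Systems from Bent Functions with Prescribed Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat two existence problems in which many Walsh spectra have to be flat at the same time. The first concerns mutually unbiased bases. We prove that for every prime $p$ and every $\ell$ there is an $n_0$ such that $\mathbb{C}^d$ has more than $\ell$ mutually unbiased bases whenever $p^{n_0}$ divides $d$. In particular, the number of such bases is unbounded on dimensions $d\equiv 2\pmod 4$, where the product construction gives three. The second concerns linking systems of difference sets, whose existence outside $2$-groups was left open by Davis, Martin and Polhill and by Jedwab, Li and Simon. We prove that an abelian group of odd order is the odd part of an abelian group with a linking system of Hadamard difference sets, of any given size, if and only if its order is a square. Both results come from a construction resembling the generalized indirect sum, in which the duals of an affine family of bent functions are affine only up to a prescribed term. For linking systems we also use the decomposition of odd primes in cyclotomic fields of $2$-power conductor.
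\end{abstract}

\section{Introduction}
In what follows, $p$ is a prime, $q$ is a power of $p$, $\F_q$ is the field with $q$ elements, $R=\Z[1/p]$ and $\zeta_m=e^{2\pi\sqrt{-1}/m}$. A subset of a finite group is identified with the sum of its elements in the group ring, and $x\mapsto x^{(-1)}$ is the linear map that inverts group elements.

Bent functions go back to Rothaus \cite{Rothaus} and, in odd characteristic, to Kumar \emph{et al.} \cite{Kumar}. A family of functions whose pairwise differences are bent gives rise to two kinds of objects. Both are well understood only when the underlying order is a prime power.

Two orthonormal bases of $\mathbb{C}^d$ are \emph{unbiased} if
\begin{equation}
|\langle v,v'\rangle|^2=1/d
\end{equation}
for all $v$ in the first and $v'$ in the second. Let $\mathcal N(d)$ be the largest number of mutually unbiased bases of $\mathbb{C}^d$. One has $\mathcal N(d)=d+1$ if $d$ is a prime power \cite{WoottersFields}, and tensor products give
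\begin{equation}\label{product}
\mathcal N(d_1d_2)\geq\min\{\mathcal N(d_1),\mathcal N(d_2)\},
\end{equation}
see \cite{KR}. Hence $\mathcal N(d)$ exceeds the smallest prime power in the factorization of $d$. Bases obtained from nice error bases never improve on this \cite{ACW}, while Wocjan and Beth \cite{WB} improved on it in square dimensions by means of Latin squares. These constructions give only three bases when $d\equiv2\pmod4$, and only four when $d=3\cdot2^n$. How far a small factor of $d$ really limits $\mathcal N(d)$ is a basic open question, see the survey \cite{MW}. To our knowledge, four bases were not known in any dimension $d\equiv 2\pmod 4$.

Let $G$ be a finite group and $\ell\geq2$. Difference sets $D_{ij}\subseteq G$ ($0\leq i,j\leq\ell$, $i\neq j$) with the same parameters form a \emph{linking system of size $\ell+1$} if there are integers $\mu,\nu$ such that
\begin{equation}\label{link}
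D_{ji}=D_{ij}^{(-1)},\qquad D_{hi}D_{ij}=(\mu-\nu)D_{hj}+\nu G
\end{equation}
for all distinct $h,i,j$. Davis, Martin and Polhill \cite{DMP} introduced these systems in order to construct linked symmetric designs. Jedwab, Li and Simon \cite{JLS} constructed them in many $2$-groups, and proved that the McFarland/Dillon and Spence constructions yield none in other groups. Whether a linking system exists in any group that is not a $2$-group was left open. Linked symmetric designs of other orders are known \cite{Kodalen}, but they are not obtained from difference sets. Recall that a \emph{Hadamard difference set} has parameters $(4u^2,2u^2-u,u^2-u)$.

Related to our method is the work of Wang and Fu \cite{WF} on duals of generalized bent functions, which considers neither problem. They control the dual by two means. One is the generalized indirect sum \cite[Lemma 2 and Theorem 2]{WF}. It is driven by an affine family of bent functions whose duals again form an affine family, and it passes the building blocks through to the dual. The other is the decomposition of ideals in cyclotomic fields, which separates the prime $2$ from an odd prime. Our construction resembles the first, and we use ideal decomposition for a different purpose. The new ingredient is an affine family whose duals are affine up to an \emph{arbitrary} function of the parameter. With such a family, a sum of similar form composes two Walsh transforms into one. By iterating, we can prescribe the values of a function and of its dual, subject only to a condition on second moments and a condition on lattices.

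We deduce that $\mathcal N(d)\to\infty$ as the power of any fixed prime in $d$ grows, whatever the other factors of $d$ are. We also deduce that linking systems of every size exist in abelian groups with any prescribed odd part of square order.

Section II collects notation and auxiliary results. Section III constructs the affine families (Theorem 1). Section IV constructs functions with prescribed dual (Theorem 2), and Section V applies this to systems of unitary-valued functions (Theorem 3). Mutually unbiased bases are treated in Section VI (Theorem 4) and linking systems in Section VII (Theorem 5). Section VIII concludes the paper.

\section{Preliminaries}
This section fixes the notion of dual that we use and records three auxiliary lemmas.

\subsection{Vector-Valued Functions and Their Duals}
Let $M$ be a finite-dimensional $\Q$-vector space, and let $\chi:(\F_q,+)\to GL(M)$ be a homomorphism with $\sum_c\chi(c)=0$. Functions with values in $M$ are always defined on a space $V=\F_q^n$ with $n$ positive and even. The \emph{dual} of $F:V\to M$ is
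\begin{equation}
F^*(u)=|V|^{-1/2}\sum_{x\in V}\chi(-u\cdot x)F(x),\qquad u\in V.
\end{equation}
Since $\sum_x\chi(u\cdot x)=0$ for $u\neq0$, we have
\begin{equation}\label{inv}
F(x)=|V|^{-1/2}\sum_{u\in V}\chi(u\cdot x)F^*(u),\qquad F^{**}(x)=F(-x).
\end{equation}
For example, let $q=p$, $M=\Q(\zeta_{p^k})$ and $\chi(c)=\zeta_p^c$. If $F=\zeta_{p^k}^{f}$ with $f$ generalized bent, then $F^*=\pm\zeta_{p^k}^{f^*}$ pointwise, where $f^*$ is the usual dual.

Let $[x]$ be the orbit of $x\in M$ under $\chi(\F_q)$. A \emph{distribution} is a finite formal sum $\sum m_x[x]$ whose coefficients are positive elements of $R$ with sum $1$. The distribution of $F$ is $|V|^{-1}\sum_x[F(x)]$, and every distribution belongs to some function. The \emph{lattice} of a distribution is the $R$-module spanned by the orbits that occur in it. Its \emph{second moment} is obtained by extending
\begin{equation}
S[x]=\frac1q\sum_{c\in\F_q}\chi(c)x\otimes\chi(c)x\in M\otimes_{\Q}M
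\end{equation}
linearly.

Write $F\approx G$ if $[F(x)]=[G(x)]$ for all $x$. We say that $F:V\to M$ is \emph{tiled by} $G:E\to M$ if $V$ is the disjoint union of the images of injective $\F_q$-affine maps $\iota:E\to V$ with $F\circ\iota\approx G$. This relation is transitive, and it implies that $F$ and $G$ have the same distribution. It holds if $F\approx G\circ L$ for a linear surjection $L$. It also holds for a function $F(x,y)$ all of whose slices $F(\cdot,y)$ are tiled by $G$.

\subsection{A Result on Cyclotomic Fields}
We use standard facts on cyclotomic fields \cite{Washington} and Jacobi sums \cite{LN}. The congruence in the next proof is a special case of Stickelberger's.

\begin{lemma}\label{jacobi}
Let $N$ be odd, and let $s\geq2$ be such that $2^s\nmid r+1$ for every prime $r\mid N$. Then $\mathcal S=\{\gamma\in\Z[\zeta_{2^s}]:\gamma\bar\gamma=N^2\}$ is finite and generates the unit ideal.
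\end{lemma}
\begin{proof}
All conjugates of an element of $\mathcal S$ have absolute value $N$, so $\mathcal S$ is finite.

Let $r\mid N$ be prime and write $r+1=2^{a-1}c$ with $c$ odd. Then $2\leq a\leq s$, and
\[
h=\frac{r^2-1}{2^a}=\frac{c-1}{2}\,r+\frac{r-c}{2}
\]
is an integer whose two digits in base $r$ are at most $(r-1)/2$. Choose a prime ideal $\mathfrak r$ of $\Z[\zeta_{2^a}]$ above $r$, and embed its residue field in $\F_{r^2}$. Let $\eta$ be the character of $\F_{r^2}^*$ of order $2^a$ with $\eta(x)\equiv x^{-h}\pmod{\mathfrak r}$. As $\eta^2\neq1$, the Jacobi sum $J_r=\sum_{x\neq0,1}\eta(x)\eta(1-x)$ satisfies $J_r\bar J_r=r^2$. With $m=r^2-1-h$ we get
\[
J_r\equiv\sum_{x\in\F_{r^2}}x^m(1-x)^m\equiv\pm\binom mh\pmod{\mathfrak r},
\]
which is nonzero by Lucas' theorem.

Now let $\mathfrak p$ be any prime ideal of $\Z[\zeta_{2^s}]$. The Galois group is transitive on the primes above $r$, and $J_r$ divides $r^2$. Hence some conjugate $J_r'$ of $J_r$ lies outside $\mathfrak p$. If $N=\prod r^{e_r}$, then $\prod(J_r')^{e_r}\in\mathcal S\setminus\mathfrak p$.
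\end{proof}

\subsection{Two Results from Linear Algebra}
\begin{lemma}\label{complement}
Let $L$ be an $\F_p$-subspace of order $q^r$ of a finite-dimensional $\F_q$-space $W$. Then some $\F_q$-linear map $W\to\F_q^r$ is injective on $L$.
\end{lemma}
\begin{proof}
If $\dim W>r$, then $W$ has at least $q^r$ one-dimensional subspaces, so one of them meets $L$ trivially. Factor it out and repeat.
\end{proof}

\begin{lemma}\label{dense}
If a finite system of linear equations over $\Q$ has a positive real solution and a solution in $R$, then it has a positive solution in $R$.
\end{lemma}
\begin{proof}
The real solutions of the homogeneous system have a basis of integer vectors, and $R$ is dense in $\mathbb R$. So the solutions in $R$ are dense in the real solutions.
\end{proof}

Combining a positive real solution with a signed integral one is an idea from design theory, see Graver and Jurkat \cite{GJ}.

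\section{Affine families of bent functions whose duals are affine up to a prescribed term}
The aim of this section is Theorem 1. Its proof uses a version of the Magnus expansion \cite{MKS}, which we set up first.

Let $E\neq0$ be a finite-dimensional $\F_q$-space, and let $e_1,\dots,e_k$ be a basis of $E$ over $\F_p$. Let $\Gamma$ be the free product of two copies $\{a^t:t\in E\}$ and $\{b^t:t\in E\}$ of $E$. Define homomorphisms $\varphi',\varphi'':\Gamma\to E$ by $\varphi'(a^t)=\varphi''(b^t)=t$ and $\varphi'(b^t)=\varphi''(a^t)=0$.

The algebra $\mathcal A=\F_p[\Gamma]$ is generated by the \emph{letters} $A_i=a^{e_i}-1$ and $B_i=b^{e_i}-1$. The defining relations say that the $A_i$ commute, the $B_i$ commute, and $A_i^p=B_i^p=0$. A \emph{syllable} is a monomial $A^\gamma$ or $B^\gamma$ with $0\neq\gamma\in\{0,\dots,p-1\}^k$. The alternating products of $A$-syllables and $B$-syllables, including the empty product, are called \emph{words}. They form a basis of $\mathcal A$, which is graded by the number of letters. Let $g_j$ be the component of degree $j$ of $g$, and let $I^j$ be the span of the words of degree at least $j$. For $g\in\Gamma$ we have $g_0=1$, and the coefficients of $g_1$ are the coordinates of $\varphi'(g)$ and $\varphi''(g)$.

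Let $\mathcal B$ be the span of the words that do not end in an $A$-syllable. Each $g\in\mathcal A$ is uniquely $\sum_\gamma u_\gamma(g)A^\gamma$ with $u_\gamma(g)\in\mathcal B$, where $\gamma=0$ is allowed. Let $\delta_i$ be the $i$-th unit vector and put
\[
\rho(g)=\sum_{i=1}^k u_{\delta_i}(g)\otimes e_i\in\mathcal B\otimes_{\F_p}E .
\]
The target is an $\F_q$-space through its second factor, and $\rho$ vanishes on $\mathcal B$. For $t=\sum t_ie_i$, the element $a^t$ equals $1+\sum t_iA_i$ plus monomials of higher degree. Therefore
\begin{equation}\label{rho}
u_0(ga^t)=u_0(g),\qquad \rho(ga^t)=\rho(g)+u_0(g)\otimes t,\qquad gb^t-g\in\mathcal B .
\end{equation}

\begin{lemma}\label{inj}
Let $h\in\Gamma$ and $j\geq2$. If $h-1\in I^j$ and $\rho(h_j)=0$, then $h_j=0$.
\end{lemma}
\begin{proof}
Let $\lambda:\Gamma\to\F_p$ be the $i$-th coordinate of $\varphi'$. The map $g\mapsto\lambda(g)g$ extends to a derivation of $\mathcal A$, which sends $A_i$ to $1+A_i$ and every other letter to $0$. It is the sum of a part of degree $0$ and a derivation $\partial$ of degree $-1$, where $\partial A_i=1$. It annihilates $h-1$ because $\lambda(h)=0$. Taking the component of degree $j-1$ gives $\partial h_j=0$. Since $\partial\mathcal B\subseteq\mathcal B$, comparing coefficients yields
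\[
\gamma_i\,u_\gamma(h_j)=-\partial u_{\gamma-\delta_i}(h_j)\qquad\text{whenever }1\leq\gamma_i\leq p-1 .
\]
By hypothesis all $u_{\delta_i}(h_j)$ vanish, so $u_\gamma(h_j)=0$ for all $\gamma\neq0$ by induction. Thus every word of $h_j$ ends in a $B$-syllable. Now expand $h_j$ in the same way in the monomials $B^\gamma$. The coefficient with $\gamma=0$ vanishes, and the same recursion for the letters $B_i$ shows that all coefficients vanish.
\end{proof}

\begin{theorem}\label{family}
Let $\epsilon:E\to\F_q$ be any function. There are a finite-dimensional $\F_q$-space $W$, permutations $\pi_t$ $(t\in E)$ of $W$ and functions $\alpha,\beta:W\to\F_q$ such that

1) for each $y\in W$, the maps $t\mapsto\pi_t(y)$ and $t\mapsto\pi_t^{-1}(y)$ are injective and $\F_q$-affine;

2) $\alpha(y)+\beta(\pi_t(y))=\epsilon(t)$ for all $y\in W$ and $t\in E$.
\end{theorem}
\begin{proof}
Let $n=k(p-1)$, and let $\mathcal G$ be the image of $\Gamma$ in $\mathcal A/I^{n+1}$. Put $\mathcal G_j=\{g\in\mathcal G:g-1\in I^j\}$. For $2\leq j\leq n$, the set $L_j=\{h_j:h\in\mathcal G_j\}$ is an $\F_p$-space isomorphic to $\mathcal G_j/\mathcal G_{j+1}$. As $\mathcal G_2$ is the kernel of $(\varphi',\varphi'')$, we have $|\mathcal G|=|E|^2\prod_j|L_j|$.

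Choose $\F_p$-subspaces $D_j\subseteq\F_q$ such that $|L_j||D_j|$ is a power $q^{r_j}$ of $q$. Let $\mathcal B_{j-1}$ be the part of $\mathcal B$ of degree $j-1$. By Lemma \ref{inj}, $\rho$ is injective on $L_j$. By Lemma \ref{complement}, there is an $\F_q$-linear map
\[
\theta_j:(\mathcal B_{j-1}\otimes E)\oplus\F_q\to\F_q^{r_j}
\]
that is injective on $\rho(L_j)\oplus D_j$. Put
\[
\Omega=\mathcal G\times\prod_{j=2}^nD_j,\qquad W=E\oplus\bigoplus_{j=2}^n\F_q^{r_j},
\]
so that $|\Omega|=|E||W|$. The group $\Gamma$ acts on the first factor of $\Omega$ from the right. Call the orbits of $\{a^t\}$ \emph{rows} and those of $\{b^t\}$ \emph{columns}. Each has $|E|$ elements. Define $z:\Omega\to W$ by
\[
z(g,d)=\big(\varphi'(g),\ (\theta_j(\rho(g_j),d_j))_{2\leq j\leq n}\big).
\]
By (\ref{rho}), $z$ is constant on columns and $t\mapsto z(\omega a^t)$ is $\F_q$-affine. The first coordinate shows that this affine map is injective.

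We claim that $z$ separates the columns. Let $z(g,d)=z(g',d')$. After moving $(g',d')$ within its column, we may assume that $h=g^{-1}g'\in\mathcal G_2$. If $h\in\mathcal G_j$ with $2\le j\leq n$, then $g'-g=g(h-1)$ has component $h_j\in L_j$ in degree $j$. Hence $\theta_j(\rho(h_j),d_j'-d_j)=0$, which gives $d_j'=d_j$ and $h\in\mathcal G_{j+1}$. By induction $(g',d')=(g,d)$.

So $z$ induces a bijection from the set of columns onto $W$. Exchanging the roles of $a$ and $b$ gives a map $y:\Omega\to W$ that induces a bijection from the set of rows onto $W$, and for which $t\mapsto y(\omega b^t)$ is injective and affine.

Give $\omega=(g,d)$ the label $\varphi(g)$, where $\varphi=\varphi'+\varphi''$. Every label occurs once in each row and once in each column. Hence we obtain a permutation $\pi_t$ of $W$ by setting $\pi_t(y(\omega))=z(\omega)$ for all $\omega$ with label $t$. If $\omega$ has label $0$, then $\pi_t(y(\omega))=z(\omega a^t)$ and $\pi_t^{-1}(z(\omega))=y(\omega b^t)$. This proves 1).

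Let $\Phi:\mathcal A\to\F_q$ be the $\F_p$-linear extension of $g\mapsto\epsilon(\varphi(g))$. It factors through $\F_p[E]$, whose augmentation ideal has zero $(n+1)$-th power. So $\Phi$ vanishes on $I^{n+1}$, and the functions $\Phi(u_0(g))$ and $\Phi(g-u_0(g))$ are well defined on $\Omega$. By (\ref{rho}), the first is constant on rows and the second on columns. They therefore have the form $\alpha\circ y$ and $\beta\circ z$. Their sum is $\epsilon(\varphi(g))$, which proves 2).
\end{proof}

\begin{remark}
Let $q=p$. The Maiorana-McFarland bent functions $G_t(x,y)=x\cdot\pi_t(y)+\alpha(y)$ depend affinely on $t$. Their duals are
\[
G_t^*(z,v)=\epsilon(t)-\beta(z)-v\cdot\pi_t^{-1}(z),
\]
which is affine in $t$ apart from $\epsilon(t)$. The hypothesis of \cite[Lemma 2]{WF} corresponds to $\epsilon=0$.
\end{remark}

\begin{example}
Let $q=2$, $E=\F_2^2$ and $\epsilon(t)=t_1t_2$. Properties 1) and 2) already hold for $W=\F_2^3$, the involutions $\pi_t(y)=(y_1+t_1,\,y_2+t_2,\,y_3+y_1t_2+y_2t_1)$, and $\alpha(y)=\beta(y)=y_3+y_1y_2$.
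\end{example}

\section{A secondary construction of functions with prescribed dual}
We now insert the families of Theorem 1 into a construction resembling the indirect sum. Viewing a spectrum as an array with prescribed rows and columns, as the next lemma does, is the idea behind Agievich's bent rectangles \cite{Agievich}.

\begin{lemma}\label{compose}
Let $F_1,F_2:E\to M$ satisfy $F_1^*\approx F_2$. Then there is a function $F$ tiled by $F_1$ whose dual is tiled by $F_2^*$.
\end{lemma}
\begin{proof}
Write $F_2(t)=\chi(\epsilon(t))F_1^*(t)$ and apply Theorem \ref{family}. Write $\pi_t(y)=\pi_0(y)+L_yt$ and $\pi_t^{-1}(z)=\pi_0^{-1}(z)+L_z't$. The maps $L_y$ and $L_z'$ are injective, so their transposes are surjective. On $W\times W$ define
\[
F(x,y)=|E|^{-1/2}\sum_{t\in E}\chi\big(x\cdot\pi_t(y)+\alpha(y)\big)F_1^*(t).
\]
By (\ref{inv}), $F(x,y)=\chi(x\cdot\pi_0(y)+\alpha(y))F_1(L_y^Tx)$, so $F$ is tiled by $F_1$. In $F^*(z,v)$, the sum over $x$ forces $y=\pi_t^{-1}(z)$, and then $\alpha(y)=\epsilon(t)-\beta(z)$. Hence
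\begin{align*}
F^*(z,v)&=|E|^{-1/2}\sum_{t\in E}\chi\big(\epsilon(t)-\beta(z)-v\cdot\pi_t^{-1}(z)\big)F_1^*(t)\\
&=\chi\big(-\beta(z)-v\cdot\pi_0^{-1}(z)\big)F_2^*(L_z'^Tv),
\end{align*}
so $F^*$ is tiled by $F_2^*$.
\end{proof}

For $g:\F_q^2\to M$ put $[g]=\sum_s[g(s)]$. Consider finite formal sums of orbits with nonnegative coefficients in $R$. A \emph{move} replaces such a sum $\lambda+m[g]$ by $\lambda+m[g^*]$, where $\lambda$ is again such a sum and $0<m\in R$. Moves are reversible, since $[g^{**}]=[g]$. We write $\mu\sim\nu$ if $\mu$ and $\nu$ are joined by finitely many moves. This relation is compatible with addition and with multiplication by positive elements of $R$.

\begin{proposition}\label{reach}
If $\mu$ and $\nu$ are distributions with $\mu\sim\nu$, then some function with distribution $\mu$ has a dual with distribution $\nu$.
\end{proposition}
\begin{proof}
Fix a function $G_0$ with distribution $\mu$. Call $G:E\to M$ \emph{reachable} if some $F:V\to M$ tiled by $G_0$ has a dual tiled by $G$. Let $G$ be reachable through $F$.

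a) If $G$ is tiled by $G'$, then $G'$ is reachable, by transitivity.

b) Let $V'$ have even dimension, possibly zero, and let $G':E\times V'\to M$ satisfy $[G'(t,w)]=[G(t)]$. Then $G'$ is reachable. Indeed, split $w=(w',w'')$ into halves and put
\begin{equation}\label{inflate}
F_1(x,w)=\chi(w'\cdot w'')F(x),\qquad\text{so that}\qquad F_1^*(u,v)=\chi(-v'\cdot v'')F^*(u).
\end{equation}
Then $F_1$ is tiled by $F$, and $F_1^*$ is tiled by $G'$.

c) $G^*$ is reachable. To see this, let $V'$ have dimension $\dim V-\dim E$. Index the maps in a tiling of $F^*$ by $G$ as $\iota_a(t)=\iota_a(0)+L_at$ with $a\in V'$. Define $F_2$ on $V\times V'$ by $F_2(\iota_a(t),w)=\chi(a\cdot w)G(t)$. Then
\[
F_2^*(u,a)=\chi(-u\cdot\iota_a(0))\,G^*(L_a^Tu),
\]
so $F_2^*$ is tiled by $G^*$. The function $F_1$ in (\ref{inflate}) satisfies $F_1^*\approx F_2$, and Lemma \ref{compose} applies.

d) $G\circ\sigma$ is reachable for every permutation $\sigma$ of $E$. Indeed, $G'(t,w)=\chi(\sigma^{-1}(t)\cdot w)G(t)$ has dual $\chi(-u\cdot\sigma(v))G(\sigma(v))$. Now use b), c) and a).

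Two functions with the same distribution, once given dummy variables so that their domains agree, differ only by a permutation and by $\approx$. By a), b) and d), reachability therefore depends only on the distribution. The function $G_0^*$ is reachable, hence so is $G_0^{**}$. Thus $\mu$ is reachable.

It remains to show that a move $\lambda+m[g]\to\lambda+m[g^*]$ preserves reachability. For a large space $Z$ of even dimension, realize $\lambda+m[g]$ by a function $G$ on $\F_q^2\times Z$ such that $G(\cdot,z)=g$ for all $z$ in a set $Z_0$ of size $mq^2|Z|$. For $s'\in\F_q^2$ and $w\in Z$ put
\[
G'(s,z,s',w)=\chi\big(z\cdot w+c_z(s,s')\big)G(s,z),\qquad
c_z(s,s')=\begin{cases}s_1's_2'&\text{if }z\in Z_0,\\ s\cdot s'&\text{otherwise.}\end{cases}
\]
At the point $(u,u'',u',v)$, the dual of $G'$ lies in the orbit of $g^*(u)$ if $v\in Z_0$, and in the orbit of $G(u',v)$ otherwise. So it has distribution $\lambda+m[g^*]$, and it is reachable by b) and c).
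\end{proof}

Next we decide when $\mu\sim\nu$. The last step of the proof is a standard cancellation argument for commutative monoids, compare \cite{AGOP}.

\begin{proposition}\label{witt}
If two distributions $\mu,\nu$ have the same second moment and the same lattice $\Lambda$, then $\mu\sim\nu$.
\end{proposition}
\begin{proof}
All orbits in this proof lie in $\Lambda$.

1) \emph{There is a formal sum $\kappa$ with $\mu+\kappa\sim\nu+\kappa$.} Let $\mathcal K$ be the free $R$-module on the orbits, modulo the submodule spanned by all $[g]-[g^*]$. Put $Q(x)=[x]-[0]\in\mathcal K$. Then $\sum_sQ(g(s))=\sum_uQ(g^*(u))$ for every $g$. Taking $g$ supported at one point gives $Q(qx)=q^2Q(x)$. Next let $c_1,\dots,c_r\in\F_q$ be distinct, and take $g(-c_i,0)=qx_i$ and $g=0$ elsewhere. This gives
\begin{equation}\label{para}
\sum_{c\in\F_q}Q\Big(\sum_i\chi(c_ic)x_i\Big)=q\sum_iQ(x_i).
\end{equation}

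Fix $x,y,z\in\Lambda$. Put $T=Q(x)+Q(y)+Q(z)$ and $f(c,c')=Q(x+\chi(c)y+\chi(c')z)$. By (\ref{para}), the sums of $f$ over the lines $c'=0$, $c=0$ and $c=c'$ are
\[
q\big(Q(x+z)+Q(y)\big),\qquad q\big(Q(x+y)+Q(z)\big),\qquad q\big(Q(x)+Q(y+z)\big).
\]
The sum over each of the other $q-2$ lines through the origin is $qT$, and the sum over $\F_q^2$ is $q^2T$. The $q+1$ line sums add up to $qf(0,0)+q^2T$. Hence
\[
Q(x+y+z)=Q(x+y)+Q(x+z)+Q(y+z)-T .
\]
It follows that $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is biadditive, and so $R$-bilinear.

Order $\F_q$ arbitrarily. Applying $Q$ to $\sum_c\chi(c)x=0$ gives
\[
qQ(x)=-\sum_{c<c'}B(\chi(c)x,\chi(c')x).
\]
So $Q(x)=b(x\otimes x)$ for an $R$-linear map $b:\Lambda\otimes_R\Lambda\to\mathcal K$. As $Q$ is constant on orbits, $Q(x)=b(S[x])$. The module $\Lambda$ is free, so $\Lambda\otimes_R\Lambda$ embeds in $M\otimes_{\Q}M$. Therefore $\mu$ and $\nu$ have the same image in $\mathcal K$. This means that $\mu-\nu=\sum m_i([g_i^*]-[g_i])$, where we may assume $m_i>0$. Take $\kappa=\sum m_i[g_i]$.

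2) \emph{For all small positive $m\in R$ there is a formal sum $\lambda$ with $\mu\sim m\kappa+\lambda$.} Let $D$ be the set of $x\in\Lambda$ such that $\mu\sim m[x]+\lambda$ for some $m>0$ and some $\lambda$. Splitting $\mu$ into $p^j$ equal parts shows that finitely many elements of $D$ can be extracted simultaneously. So it suffices to prove $D=\Lambda$. The same splitting shows that if $g$ takes values in $D$, then so does $g^*$.

A constant $g$ shows that $0\in D$. Let $x,y\in D$. A function $g$ equal to $x$ at one point and to $0$ elsewhere shows that $x/q\in D$. A function equal to $x$ at $q$ points, to $y$ at $q$ points and to $0$ elsewhere shows that $x+y\in D$. Finally $-x=\sum_{c\neq0}\chi(c)x\in D$. So $D$ is an $R$-module containing the orbits of $\mu$, that is, $D=\Lambda$. The same holds for $\nu$.

3) Choose $m=p^{-j}$ with $j\geq1$ so small that each of $\mu/p$ and $\nu/p$ is equivalent to $m\kappa$ plus a formal sum. Using $m\mu+m\kappa\sim m\nu+m\kappa$ repeatedly, we get $\mu/p+m\kappa\sim\nu/p+m\kappa$. Hence $\mu/p+\lambda\sim\nu/p+\lambda$ whenever $\lambda$ contains $\mu/p$ or $\nu/p$ as a summand. So the $p$ summands $\mu/p$ of $\mu$ can be replaced by $\nu/p$ one after another.
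\end{proof}

Propositions \ref{reach} and \ref{witt} together give the following theorem.

\begin{theorem}\label{dual}
Let $\mu$ and $\nu$ be distributions with the same second moment and the same lattice. Then there is a function $F:\F_q^n\to M$, with $n$ even, such that $F$ has distribution $\mu$ and $F^*$ has distribution $\nu$.
\end{theorem}

\section{Systems of unitary-valued functions}
Here we put Theorem \ref{dual} into the form needed for both applications.

Let $\mathcal R$ be a finite-dimensional $\Q$-algebra with an involution $\dagger$. An element $U$ is \emph{unitary} if $U^\dagger U=1$. Let $\zeta\in\mathcal R$ be central and unitary with $1+\zeta+\dots+\zeta^{p-1}=0$. For $x\in\mathcal R$ and $F:\F_p^n\to\mathcal R$ with $n$ even, put
\[
s(x)=\frac1p\sum_{r=0}^{p-1}\zeta^rx\otimes\zeta^rx\in\mathcal R\otimes_{\Q}\mathcal R,\qquad
\widehat F(u)=p^{-n/2}\sum_{v\in\F_p^n}\zeta^{-u\cdot v}F(v).
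\]
A \emph{weighting} of a finite set is a real function on it with sum $1$. Negative values are allowed.

\begin{theorem}\label{system}
Let $\ell\geq1$. Let $\mathcal T$ be a finite set of tuples $U=(U_0,\dots,U_\ell)$ of unitary elements, closed under multiplying any one entry by $\zeta$. Let $X\subset\mathcal R$ be finite with $\zeta X=X$. Suppose that

1) for all $i<j$, the elements $U_i^\dagger U_j$ $(U\in\mathcal T)$ span the same $R$-module as $X$;

2) the equations
\begin{equation}\label{moments}
\sum_{U\in\mathcal T}w(U)\,s(U_i^\dagger U_j)=\sum_{x\in X}w_{ij}(x)\,s(x)\qquad(i<j)
\end{equation}
have a solution in positive weightings $w,w_{ij}$;

3) they also have a solution in weightings with values in $R$.

Then for all large even $n$ there is a map $v\mapsto(U_0(v),\dots,U_\ell(v))$ from $\F_p^n$ to $\mathcal T$ such that $\widehat{U_i^\dagger U_j}$ takes its values in $X$ for all $i<j$.
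\end{theorem}
\begin{proof}
By Lemma \ref{dense}, (\ref{moments}) has a solution in positive weightings with values in $R$. Let $q=p^\ell$ and $\xi_0=0$, and let $\xi_1,\dots,\xi_\ell$ be a basis of $\F_q$ over $\F_p$. Any two of the elements $\xi_{ij}=\xi_j-\xi_i$ $(i<j)$ are linearly independent over $\F_p$. Let $M=\bigoplus_{i<j}\mathcal R$, and let $\chi(c)$ act on the summand $(i,j)$ as $\zeta^{Tr(\xi_{ij}c)}$, where $Tr$ is the absolute trace.

Let $\mu$ be the distribution of $(U_i^\dagger U_j)_{i<j}$ under $w$. Let $\nu$ be the distribution on $\prod_{i<j}X$ given by the product of the $w_{ij}$. Both underlying sets are invariant under $\chi(c)$. For the first one, replace each $U_i$ by $\zeta^{Tr(\xi_ic)}U_i$.

By the independence of the $\xi_{ij}$, the components of $S[x]$ that involve two different summands vanish. The remaining components are the $s(x_{ij})$. So $\mu$ and $\nu$ have the same second moment by (\ref{moments}). The projection of $M$ onto the summand $(i,j)$ is
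\[
\frac pq\sum_{c:\ Tr(\xi_{ij}c)=0}\chi(c),
\]
which has coefficients in $R$. So each of the two lattices is the direct sum of its projections, and they agree by 1).

Theorem \ref{dual} gives a function $F$ on a space $V$ with $F(v)=(U_i(v)^\dagger U_j(v))_{i<j}$ for suitable tuples in $\mathcal T$, and with all components of $F^*$ in $X$. As $u$ runs through $V$, the map $v\mapsto Tr(\xi_{ij}u\cdot v)$ runs through all $\F_p$-linear forms. This proves the claim for one even $n$.

For any $r\geq\ell$, choose distinct $\xi_0',\dots,\xi_\ell'\in\F_{p^r}$ and multiply $U_i(v)$ by $\zeta^{Tr(\xi_i'v_1v_2)}$, with new variables $v_1,v_2\in\F_{p^r}$. This multiplies the values of each $\widehat{U_i^\dagger U_j}$ by powers of $\zeta$, and it proves the claim for $n+2r$.
\end{proof}

\section{Mutually unbiased bases in dimensions divisible by a large power of a prime}
We apply Theorem \ref{system} to a matrix algebra. The only input is three unbiased bases of $\mathbb C^m$.

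\begin{theorem}\label{mub}
For every prime $p$ and every positive integer $m$, we have $\mathcal N(mp^n)\to\infty$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Replacing $m$ by $mp$ and by $mp^2$, we see that it suffices to treat $m\geq2$ and even $n$. Fix $\ell\geq1$. Let $\omega=\zeta_{4mp}$ and $K=\Q(\omega)$, and note that $\sqrt m\in\Z[\omega]$. Let $\mathcal R$ be the algebra of $m\times m$ matrices over $K$, with the conjugate transpose as $\dagger$ and with $\zeta=\zeta_pI$. Put
\[
T_0=I,\qquad T_1=m^{-1/2}(\zeta_m^{ab})_{a,b\in\Z_m},\qquad T_2=\mathrm{diag}\big(\zeta_{2m}^{a(a+m)}\big)\,T_1 .
\]
The sequence $\zeta_{2m}^{a(a+m)}$ has period $m$, and its nontrivial periodic autocorrelations vanish. Hence all entries of $T_r^\dagger T_{r'}$ have absolute value $m^{-1/2}$ when $r\neq r'$. Let $\mathcal Z$ be the set of products of such an entry with a power of $\omega$, and let $X$ be the set of all matrices with entries in $\mathcal Z$. Let $\mathcal P$ be the group of monomial matrices whose nonzero entries are powers of $\omega$. Put
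\[
\mathcal T=\{(T_{r_0}P_0,\dots,T_{r_\ell}P_\ell):r_i\in\{0,1,2\},\ P_i\in\mathcal P\}.
\]
We check the three conditions of Theorem \ref{system}.

1) The $R$-span $J$ of $\mathcal Z$ is an $R[\omega]$-module containing $m^{-1/2}$, so it contains $1$. Both $X$ and $\{U_i^\dagger U_j\}$ thus consist of matrices over $J$, and in both sets every element of $\mathcal Z$ occurs as an entry. Both sets are invariant under left and right multiplication by $\mathcal P$. Each diagonal matrix unit is the average of $p$ diagonal elements of $\mathcal P$. Hence both sets span $J^{m\times m}$.

2) Choose the $r_i$ and $P_i$ independently and uniformly, and choose $x\in X$ uniformly. The random matrices $U_i^\dagger U_j$ and $x$ are both invariant in law under left and right multiplication by $\mathcal P$. So in both cases $z\otimes z'$ has mean $0$ for entries $z,z'$ in different positions. Moreover, each entry $z$ is invariant in law under multiplication by $\omega$, and $z\bar z$ has mean $1/m$. For $U_i^\dagger U_j$ this last fact holds because its rows have norm $1$.

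An element of $K\otimes_{\Q}K$ is determined by its images under $\sigma\otimes\tau$, where $\sigma,\tau$ run through the complex embeddings of $K$. The mean of $\sigma(z)\tau(z)$ is $0$ unless $\tau=\bar\sigma$, and then it is $1/m$. So the two sides of (\ref{moments}) agree.

3) Let $O=(T_0,\dots,T_0)$. For $a<b$, let $O'_{ab}$ be obtained from $O$ by putting $T_1,T_2$ in positions $a,b$. Let $O''_{ab}$ be obtained by putting $T_1$ in both positions. Let $w$ be the integer weighting
\[
O+\sum_{a<b}(O'_{ab}-O''_{ab}).
\]
Fix $i<j$. If $(a,b)\neq(i,j)$, then $O'_{ab}$ has equal entries in positions $i,j$ if and only if $O''_{ab}$ does. If $(a,b)=(i,j)$, then only $O''_{ab}$ does. So the tuples with $U_i=U_j$ have total weight $0$. All other tuples in this sum have $U_i^\dagger U_j\in X$. Take for $w_{ij}$ the image of $w$ under $U\mapsto U_i^\dagger U_j$.

For large even $n$, let $U_0,\dots,U_\ell$ be the functions given by Theorem \ref{system}. For $u\in\F_p^n$ and $a\in\Z_m$, let
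\[
\beta_{i,u,a}=p^{-n/2}\big(\zeta_p^{u\cdot v}\,U_i(v)\mathbf e_a\big)_{v\in\F_p^n}\in\mathbb C^{mp^n},
\]
where $\mathbf e_a$ is a standard basis vector. Then
\[
\beta_{i,u,a}^\dagger\,\beta_{j,u',b}=p^{-n/2}\,\widehat{U_i^\dagger U_j}(u-u')_{ab}.
\]
For $i=j$, this shows that the vectors with first index $i$ form an orthonormal basis. For $i<j$, its absolute value is $(mp^n)^{-1/2}$. Hence $\mathcal N(mp^n)\geq\ell+1$.
\end{proof}

The threshold can be made independent of the cofactor.

\begin{corollary}
For every prime $p$ and every $\ell$ there is an $n_0$ such that $\mathcal N(d)>\ell$ for all multiples $d$ of $p^{n_0}$.
\end{corollary}
\begin{proof}
Write $d=p^nmd'$ with $p\nmid md'$. Here $m$ collects the prime powers in the factorization of $d/p^n$ that are at most $\ell$, and $d'$ collects the others. Only finitely many $m$ can occur, so Theorem \ref{mub} gives $\mathcal N(mp^n)>\ell$ for $n\geq n_0(p,\ell)$. If $d'>1$, then $\mathcal N(d')>\ell$. Now apply (\ref{product}).
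\end{proof}

\begin{example}
Both $\mathcal N(2\cdot3^n)$ and $\mathcal N(3\cdot2^n)$ tend to infinity. For these dimensions the bound (\ref{product}), applied to the prime power factors, gives only $3$ and $4$.
\end{example}

\section{Linking systems of difference sets outside $2$-groups}
We now apply Theorem \ref{system} to a group algebra, with $p=2$, $R=\Z[1/2]$ and $\zeta=-1$. An odd prime may force congruences on the character values of a difference set, and Lemma \ref{jacobi} removes them at all characters of sufficiently large $2$-power order. The first abelian Hadamard difference sets with character values of this kind were found by Schmidt \cite{Schmidt}, for the prime $3$.

We first need a lemma on matrices, of the type proved in \cite{GJ}. Let $\mathbf e_a$ denote a standard basis vector.

\begin{lemma}\label{null}
Let a finite set be partitioned into blocks of size at least $4$. Let $\Delta$ be a symmetric matrix over $R$, indexed by this set, with zero diagonal, such that each row has sum $0$ on each block. Then $\Delta$ is an $R$-linear combination of matrices $vv'^T+v'v^T$ with $v=\mathbf e_a-\mathbf e_b$ and $v'=\mathbf e_c-\mathbf e_d$. Here $a,b,c,d$ are distinct, $a,b$ lie in one block, and $c,d$ lie in one block.
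\end{lemma}
\begin{proof}
Subtracting such matrices preserves the hypotheses. For two different blocks, fix $b$ in one and $d$ in the other, and clear all entries $(a,c)$ with $a\neq b$ and $c\neq d$. The other entries between these blocks then vanish by the row sums.

Inside a block $\{1,2,\dots\}$, use $(a,b,c,d)=(i,1,j,2)$ to clear the entries $(i,j)$ with $3\leq i<j$. Then use $(i,3,1,2)$ to clear the entries $(i,1)$ with $i\geq4$. The entries $(i,2)$ with $i\geq4$ now vanish by the row sums. Any two of $\Delta_{12},\Delta_{13},\Delta_{23}$ add up to $0$, so these vanish too.
\end{proof}

\begin{theorem}\label{linking}
Let $H$ be an abelian group of odd order and let $\ell\geq2$. There is an abelian $2$-group $K$ such that $H\times K$ contains a linking system of Hadamard difference sets of size $\ell+1$ if and only if $|H|$ is a square.

More precisely, let $|H|=N^2>1$, let $s$ be as in Lemma \ref{jacobi}, and let $t$ be even with $2^{t/2}\geq2^sN$. Then $K=\Z_{2^t}\times\Z_2^n$ works for all large even $n$.
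\end{theorem}
\begin{proof}
The order of a group with a Hadamard difference set is a square, which proves necessity. The case $H=1$ is known \cite{JLS}, so it remains to prove the second statement.

Let $C$ be cyclic of order $2^t$, and put $G_0=H\times C$ and $\tau=2^{t/2}$. Let $Z$ be the subgroup of index $2^{s-1}$ in $C$, and put $e=Z/|Z|\in R[C]$. Note that $|Z|\geq2\tau N\geq8$. We regard elements of $\mathcal R=\Q[G_0]$ as column vectors and take $x^\dagger=x^{(-1)}$. Call $y$ \emph{flat} if $yy^{(-1)}=|G_0|=\tau^2N^2$.

\emph{Step 1: flat elements.} Let $H_1$ be a subgroup of $H$ of order $N$, and put
\[
\mathcal F=\{N-H_1+hH_1:h\in H\}\cup\{N-2H_1\}.
\]
Every character value of an element of $\mathcal F$ has absolute value $N$, and every coefficient has absolute value at most $N$. Also $N\in\mathcal F$. Hence
\[
Y_1=\{\pm\tau fg:f\in\mathcal F,\ g\in G_0\}
\]
consists of flat elements.

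The cyclotomic polynomials of $2$-power order are pairwise comaximal over $R$. Therefore $(1-e)R[C]\cong\prod_{j=s}^tR[\zeta_{2^j}]$, and the involution becomes complex conjugation. For $\gamma$ in the set $\mathcal S$ of Lemma \ref{jacobi}, let $\tilde\gamma\in(1-e)R[C]$ be the element all of whose components equal $\gamma$. Then
\[
Y_2=\{\pm\tau(Ne+\tilde\gamma)g:\gamma\in\mathcal S,\ g\in G_0\}
\]
also consists of flat elements. The set $Y=Y_1\cup Y_2$ is closed under the involution and under multiplication by $\pm G_0$.

Since $\mathcal S=-\mathcal S$ generates the unit ideal, the $R$-span of $Y$ contains $(1-e)R[G_0]$. As $eY_2\subseteq eY_1$, this span is
\[
\Lambda=(1-e)R[G_0]+\mathrm{span}_R(eY_1).
\]

\emph{Step 2: elements with coefficients $\pm1$.} Let $X$ be the set of $x\in\{\pm1\}^{G_0}$ with $ex\in eY_1$. This condition says that $x$ has the same sums on the cosets of $Z$ as some $y\in Y_1$. The coset sums of any $y\in Y_1$ are even integers of absolute value at most $\tau N\leq|Z|/2$. So $eX=eY_1$, and each $x\in X$ has at least two entries of each sign on every coset.

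The set $X$ is invariant under permuting the entries within a coset. Hence $2(\mathbf e_a-\mathbf e_b)$ is a difference of two elements of $X$ whenever $a\neq b$ lie in one coset. These vectors span $(1-e)R[G_0]$, so $X$ spans $\Lambda$.

Let $\mathcal T$ be the set of tuples
\[
\big(g_i\,(y/\tau N)^{\varepsilon_i}\big)_{0\leq i\leq\ell},\qquad g_i\in\pm G_0,\quad\varepsilon_i\in\{0,1\},\quad y\in Y .
\]
For $i<j$, the elements $\tau N\,U_i^\dagger U_j$ run through $Y$. We apply Theorem \ref{system} to $\mathcal T$ and $X/\tau N$. Condition 1) has just been verified. In checking (\ref{moments}) we multiply all vectors by $\tau N$ and write $s(x)=xx^T$.

\emph{Step 3: a positive solution.} For flat $y$, the mean of $(yg)(yg)^T$ over $g\in G_0$ is the identity matrix $I$. So if $g_i,\varepsilon_i,y$ are chosen independently and uniformly, the left side of (\ref{moments}) is $I$.

For the right side, choose $y\in Y_1$ uniformly, and then choose $x\in X$ uniformly subject to $ex=ey$. This gives a positive weighting of $X$. The mean of $yy^T$ is $I$, so the coset sums of $x$ are pairwise uncorrelated and have mean square $|Z|$. By symmetry within the cosets, $x_ax_b$ has mean $0$ for all $a\neq b$. So the right side is $I$ as well.

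\emph{Step 4: a solution in $R$.} For $f\in\mathcal F$, let $m_f$ be the function on $H$ whose values are the squared coefficients of $f$. Let $\delta$ be the indicator function of the identity. The functions $m_f$ are
\[
N^2\delta,\qquad(N^2-4N)\delta+4\cdot\mathbf 1_{H_1},\qquad(N^2-2N)\delta+\mathbf 1_{H_1}+\mathbf 1_{hH_1}\quad(h\notin H_1).
\]
Their $R$-span contains $\mathbf 1_{hH_1}-N\delta$ for every $h\in H$. Summing over the $N$ cosets and adding $N^2\delta$, we find $c_f\in R$ with $\sum c_fm_f=1$ on $H$. Summing this identity over $H$ gives $\sum c_f=1$.

Give weight $c_f/2^t$ to $\tau fg$ for each $f\in\mathcal F$ and $g\in C$, and average this weighting with its image under the involution. We obtain a weighting $c$ of $Y_1$ with values in $R$. It is invariant under $C$ and under the involution, and $\Sigma=\sum c(y)yy^T$ has all diagonal entries equal to $1$.

Next we find a weighting of $X$ with second moment $\Sigma$. For each $y\in Y_1$ choose $x_y\in X$ with $ex_y=ey$, and put
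\[
\Delta=\Sigma-\sum_{y\in Y_1}\frac{c(y)}{|Z|}\sum_{z\in Z}(zx_y)(zx_y)^T .
\]
The matrix $\Delta$ is symmetric with zero diagonal. Its entries sum to $0$ on the product of any two cosets of $Z$. It is also invariant under translating both indices by an element of $Z$. So each row has sum $0$ on each coset, and Lemma \ref{null} applies.

Let $v,v'$ be as in that lemma. By Step 2 there is a vector $x_0$ such that all four vectors $x_0\pm v\pm v'$ lie in $X$. Then
\[
\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'(x_0+\sigma v+\sigma'v')(x_0+\sigma v+\sigma'v')^T=4(vv'^T+v'v^T),
\]
and the four coefficients add up to $0$. Hence $\Sigma$ is the second moment of a weighting of $X$ with values in $R$. Take this weighting for every $w_{ij}$.

Finally, weight $\varepsilon\in\{0,1\}^{\ell+1}$ by twice the uniform weighting, minus $\frac12$ at each of the two constant vectors. For $i<j$, the pair $(\varepsilon_i,\varepsilon_j)$ then takes the values $(0,1)$ and $(1,0)$ with weight $\frac12$ each, and the other two values with weight $0$. Take all $g_i=1$ and weight $y$ independently by $c$. Under the resulting weighting $w$ of $\mathcal T$, the element $\tau N\,U_i^\dagger U_j$ is weighted by $c$. So both sides of (\ref{moments}) equal $\Sigma$.

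\emph{Step 5: the difference sets.} For large even $n$, Theorem \ref{system} gives functions $U_0,\dots,U_\ell$ on $V=\F_2^n$. The coefficient sum of the unitary element $U_i(0)$ is $\pm1$. Replacing $U_i$ by $-U_i$ if necessary, we may assume that it is $1$. Let $G=G_0\times V$ and write $|G|=4u^2$; then $u$ is even. For $i<j$ put
\[
f_{ij}=\tau N\sum_{v\in V}\widehat{U_i^\dagger U_j}(v)\,v\in\Q[G],\qquad f_{ji}=f_{ij}^{(-1)} .
\]
All coefficients of these elements are $\pm1$. For $i\neq j$, the character of $V$ indexed by $v'$ maps $f_{ij}$ to $2u\,U_i(v')^\dagger U_j(v')$. It follows that
\[
f_{ij}f_{ij}^{(-1)}=4u^2,\qquad f_{hi}f_{ij}=2uf_{hj}
\]
for distinct $h,i,j$, and that each $f_{ij}$ has coefficient sum $2u$.

Write $f_{ij}=G-2D_{ij}$. The first equation says that $D_{ij}$ is a $(4u^2,2u^2-u,u^2-u)$ difference set. The second becomes
\[
D_{hi}D_{ij}=-uD_{hj}+(u^2-u/2)G,
\]
which is (\ref{link}).
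\end{proof}

\begin{example}
For $N=3$ one can take $s=3$, where $1\pm2\sqrt{-2}\in\mathcal S$. For $N=5$ one can take $s=2$, where $3\pm4\sqrt{-1}\in\mathcal S$. In both cases $t=10$ is admissible. So $\Z_3^2\times\Z_{1024}\times\Z_2^n$ and $\Z_5^2\times\Z_{1024}\times\Z_2^n$ contain linking systems of any given size once $n$ is even and large.
\end{example}

\begin{remark}
The proof does not start from a known difference set, and $H$ may be cyclic. The groups in Theorem \ref{linking} are therefore not subject to the restriction on Sylow subgroups conjectured by Lander \cite{Lander}. Our subject here is only the linking property.
\end{remark}

\section{Conclusion}
We constructed affine families of bent functions whose duals are affine up to a prescribed term. This let us prescribe the values of a function and of its dual. As a first consequence, the number of mutually unbiased bases tends to infinity with the power of any fixed prime in the dimension, so no small factor of the dimension bounds it. As a second consequence, linking systems of difference sets exist outside $2$-groups. For Hadamard parameters and abelian groups, we determined exactly which odd parts occur.

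The exponents $n$ produced by the proofs are computable but very large. The method says nothing about $\mathcal N(6)$, or about $\mathcal N(2r)$ for a prime $r$. It also does not determine which Sylow $2$-subgroups can occur in Theorem \ref{linking}.

\end{document}
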